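\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\sc Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\J}{\mathfrak J}
\newcommand{\M}{\mathfrak M}
\newcommand{\mx}{\mathfrak m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Projective orbits in Freudenthal modules\\[2mm] over commutative rings}
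\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Krutelevich proved that the split groups of type $A_5$, $D_6$, $E_7$ over $\Z$ act transitively on the projective elements of given norm in their modules of rank $20$, $32$, $56$. We extend this theorem to commutative rings, with optimal bounds on the Krull dimension. For $E_7$ it holds over every ring of dimension at most $3$, and can fail in dimension $4$. It holds over every finitely generated ring of dimension at most $4$, and can fail for such rings in dimension $5$. The corresponding bounds are $1$ and $2$ for $D_6$, and $1$ and $1$ for $A_5$. The rings need not be Noetherian or reduced, and $2$ need not be invertible, once the norm is refined to a quadratic polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Projective orbits of exceptional groups}

Gauss composition makes the classes of primitive binary quadratic forms of a given discriminant into a group. Bhargava \cite{Bh} found other integral representations with a composition law, where the role of primitive forms is played by \emph{projective} elements. For $\SL_6(\Z)$ acting on $\wedge^3\Z^6$ the resulting group is trivial. Krutelevich \cite{Kr} used the Freudenthal construction to treat this pair together with two larger ones. We index the three pairs $(G,\M)$ by an integer $m$:
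$$
m=1:\ (\SL_6,\wedge^3),\qquad
m=2:\ (\Spin_{12},\text{half-spin}),\qquad
m=4:\ (E_7,V(\omega_7)).
$$
Each module has an invariant quartic form $q$, the norm. The main theorem of \cite{Kr} says that over $\Z$ the norm is congruent to $0$ or $1$ modulo $4$, that the projective elements of a given norm form one orbit, and that an element whose norm is a fundamental discriminant is projective. Its proof rests on the Euclidean algorithm and the Smith normal form. We show that the theorem holds over many rings where neither is available, and we find the dimension in which it first fails.

Let $R$ be a commutative ring. To $x\in\M(R)$ we attach a monic quadratic polynomial $f_x\in R[t]$ of discriminant $q(x)$. Its \emph{class}, meaning the set of translates $f_x(t+c)$ with $c\in R$, depends only on the orbit of $x$. The norm determines the class if $2$ is invertible, or if $R$ is an integrally closed domain of characteristic $\ne2$. Projective elements and fundamental classes are defined in Subsection~\ref{ss:proj}; over $\Z$ they have their usual meaning. The Heitmann dimension $\Hdim R$ is recalled in Subsection~\ref{ss:dim}. It never exceeds the Krull dimension, and it is zero for semilocal rings.

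\medskip
\noindent{\bf Theorem~\ref{thm:main}}
{\em Suppose that $\Hdim R\le m$ and that $\SL_{m+1}(R)$ acts transitively on the unimodular vectors of $R^{m+1}$. The second condition is automatic if $\Hdim R<m$ or $m=1$. Then:
\begin{itemize}
\item The map $x\mapsto f_x$ induces a bijection from the $G(R)$-orbits of projective elements of $\M(R)$ to the classes of monic quadratic polynomials over $R$.
\item If a class is fundamental, then all the elements of $\M(R)$ with this class are projective, so they form one orbit.
\end{itemize}}

The case $R=\Z$ is the theorem of \cite{Kr}. For all three groups the theorem covers every Dedekind domain, every order in a number field and every semilocal ring. For $E_7$ it covers every ring of Krull dimension at most $3$. The ranges of dimension cannot be enlarged.

\medskip
\noindent{\bf Theorem~\ref{thm:sharp}}
{\em For each group and each family of rings, Table~1 gives the largest $d$ such that the bijection of Theorem~\ref{thm:main} holds for all rings of Krull dimension at most $d$ in the family.}

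\begin{center}
{\bf Table 1.} The optimal dimensions\\[2mm]
\begin{tabular}{|l|c|c|c|}
\hline
Family of rings & $\SL_6$ & $\Spin_{12}$ & $E_7$\\ \hline
all commutative rings & 1 & 1 & 3\\
finitely generated $\Z$-algebras & 1 & 2 & 4\\
finitely generated $\CC$-algebras & 1 & 2 & 4\\ \hline
\end{tabular}
\end{center}

In all our counterexamples the ring is a regular domain containing $1/2$ and the class is fundamental. One of them shows that the bijection holds over $\CC[t_1,\dots,t_d]$ if and only if $d\le m$. The obstruction there is a cycle class of codimension $m+1$ on the quadratic algebra $R[\sqrt{q(x)}]$. It takes the place of the ideal class in Gauss composition, and it cannot be seen over $\Z$.

We do not classify non-projective orbits, and we do not determine the full orbit set beyond the bounds of Table~1.

\subsection{Connection with earlier work}

Several composition laws have been carried over to other base rings: by Wood \cite{Wo} to an arbitrary base, and by O'Dorney \cite{OD} and Hodges and Swaminathan \cite{HS} to Dedekind domains. The closest work is that of Pollack \cite{Po}. Working over domains of characteristic zero, he describes the nondegenerate orbits for associative cubic algebras in terms of modules over quadratic rings. This includes $\SL_6$, but not the half-spin module or $E_7$. We use his lifting of an element to one of rank one in Subsection~\ref{ss:chow}. Freudenthal triple systems over arbitrary rings are treated in \cite{GPR}.

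The linear part of our reduction belongs to the stability theory of Chevalley groups, due to Stein \cite{St} and Plotkin \cite{Pl}; see also Gvozdevsky \cite{Gv} for the embedding $D_5\subset E_6$. In particular, Lemma~\ref{red1} is a version of the reduction behind surjective stability for $E_6\subset E_7$. We derive it from a lemma of Coquand, Lombardi and Quitt\'e \cite{CLQ}. The main new step is Lemma~\ref{red2}, which uses projectivity and a nonlinear transformation from \cite{Kr} to reach dimension $m$.

\subsection{Organization of the paper}

Sections~2 and~3 describe the Jordan algebras, the modules and their invariants. Section~4 contains the reduction procedure and the proof of Theorem~\ref{thm:main}. Section~5 gives the counterexamples and the proof of Theorem~\ref{thm:sharp}.

\subsection{Notation and conventions}

Rings are commutative with $1$, and $G$ is the split simply connected group scheme over $\Z$. An element of a Chevalley group is \emph{elementary} if it is a product of root elements. We write $x\sim x'$ if an elementary element of $G(R)$ takes $x$ to $x'$. Modules defined over $\Z$ often keep their names after extension of scalars.

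Let $X$ be the space of maximal ideals of $R$. We regard elements of $R$, and of free $R$-modules, as functions on $X$ by reducing them modulo each maximal ideal. The zero set of $a$ is $V(a)$, and its complement is $D(a)$. A vector is \emph{unimodular} if it has no zero. By the Chinese remainder theorem, for any two disjoint closed subsets of $X$ there is an element of $R$ equal to $1$ on the first and to $0$ on the second.

\section{Cubic Jordan algebras and their weights}

The material of this section and of Subsection~\ref{ss:module} is standard. See \cite{Mc,Br,Kr,GPR} for the algebras and modules, and \cite{PSV} for the weights.

\subsection{The split algebras}

Let $\mathcal C$ be the split composition algebra of rank $2m$ over $\Z$, with norm $\mathbf n$. Let $\J$ be the module of Hermitian $3\times3$ matrices over $\mathcal C$. It has a cubic norm $N$, a perfect symmetric pairing $(\cdot,\cdot)$, and a quadratic adjoint $\#$ with polarization $A\times C=(A+C)^\#-A^\#-C^\#$. The form $(A\times B,C)$ is symmetric in its three arguments, and
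\begin{align}
N(A+C)&=N(A)+(A^\#,C)+(A,C^\#)+N(C),\notag\\
A^{\#\#}&=N(A)A,\label{id1}\\
A\times(A^\#\times C)&=N(A)C+(A,C)A^\#,\label{id2}\\
(A\times C)^\#+A^\#\times C^\#&=(A^\#,C)C+(A,C^\#)A.\label{id3}
\end{align}

Let $e_1,e_2,e_3$ be the diagonal idempotents. There is an orthogonal decomposition
$$
\J=\Z e_1\oplus P\oplus H,
$$
where $P$ consists of the $(1,2)$ and $(1,3)$ entries and $H$ is the lower $2\times2$ block. Let $Q$ be the determinant on $H$, with polar form $Q(\cdot,\cdot)$. For $v\in H$ put $\bar v=e_1\times v$. This is an involution of $H$ preserving $Q$, and
$$
v^\#=Q(v)e_1,\quad (\bar v,v')=Q(v,v'),\quad
(e_1+v)^\#=Q(v)e_1+\bar v,\quad N(e_1+v)=Q(v).
$$
If $A\in\J$ has $H$-component $v$, then $A\times e_1=\bar v$ and $(A^\#,e_1)=Q(v)$.

\subsection{Weights and cliques}\label{ss:weights}

We use three minuscule modules of simply laced groups. Such a module has a basis indexed by its weights, and we identify basis vectors with weights. Root elements act as $1+tX_\gamma$, where $X_\gamma$ takes the basis vector $\lambda$ to plus or minus the basis vector $\lambda+\gamma$ if the latter is a weight, and to zero otherwise. The Weyl group is transitive on weights, and is represented by elementary elements that permute the basis up to sign. Two weights are \emph{adjacent} if they differ by a root. A \emph{clique} is a set of pairwise adjacent weights.

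The split simply connected group $L$ of type $A_2\times A_2$, $A_5$ or $E_6$ acts on $\J$ and preserves $N$. This module is minuscule. Its basis consists of the $e_i$ and the standard bases of the three off-diagonal copies of $\mathcal C$. In this basis $N$ is a signed sum of $6$, $15$ or $45$ squarefree monomials, which are the lines of a generalized quadrangle. That is, two points lie on at most one line, each point lies on $m+1$ lines, and a point outside a line is collinear with exactly one of its three points. Distinct weights are adjacent exactly when they are not collinear. In particular, $\#$ and $N$ vanish on the span of a clique.

The weights of $H$ are the other points on the lines through $e_1$, so they come in $m+1$ pairs. A weight $\zeta$ of $P$ is adjacent to exactly one member of each pair. Members of different pairs are adjacent. Hence
\begin{equation}\label{gq}
\text{each weight of $P$ forms a clique with $m+1$ weights of $H$.}
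\end{equation}
Fix a weight $\zeta_0$ in the $(1,2)$ entry, and let $U$ be the corresponding set of $m+1$ weights of $H$. It contains $e_2$. After a choice of signs we can write
$$
v=(u,w),\qquad Q(v)=u\cdot w=u_0w_0+\dots+u_mw_m\qquad(v\in H),
$$
where the $u_i$ are the coordinates indexed by $U$, and $u_0,w_0$ are the coefficients of $e_2,e_3$.

The roots that are differences of weights of $H$ define a subgroup $L_1\subset L$ of type $D_{m+1}$. It fixes $e_1$ and preserves $P$ and $H$. The module $H$ is its vector representation, on which root elements act as elementary orthogonal transformations. It contains $\SL_{m+1}$, acting by $(u,w)\mapsto(gu,{}^tg^{-1}w)$.

\section{The Freudenthal construction over a ring}

\subsection{The module and the group}\label{ss:module}

Let $\M=\Z\oplus\Z\oplus\J\oplus\J$. For $x=(\alpha,\beta,A,B)$ put
$$
s(x)=\alpha\beta-(A,B),\qquad
p(x)=(A^\#,B^\#)-\alpha N(A)-\beta N(B),\qquad q=s^2-4p.
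$$
The form $q$ is called $q'$ in \cite{Kr}. With the basis obtained from that of $\J$, the module $\M$ is the minuscule $G$-module of the introduction. The group preserves $q$ and the form
$$
\{x,x'\}=\alpha\beta'-\beta\alpha'+(A,B')-(B,A').
$$
The subgroup $L\subset G$ fixes $\alpha$ and $\beta$, acts on $A$ as above, and acts contragrediently on $B$. For $C\in\J$ the following transformations are elementary:
\begin{align*}
\phi(C)x&=\bigl(\alpha+(B,C)+(A,C^\#)+\beta N(C),\ \beta,\ A+\beta C,\ B+A\times C+\beta C^\#\bigr),\\
\psi(C)x&=\bigl(\alpha,\ \beta+(A,C)+(B,C^\#)+\alpha N(C),\ A+B\times C+\alpha C^\#,\ B+\alpha C\bigr).
\end{align*}
The $G$-equivariant cubic map $T(x)=T(x,x,x)$ of \cite{Br,Kr} equals $2x^\flat-s(x)x$, where
$$
x^\flat=\bigl(-N(B),\ s(x)\beta+N(A),\ s(x)A+B\times A^\#-\beta B^\#,\ \alpha A^\#-A\times B^\#\bigr).
$$

We abbreviate $(1,\beta,A,0)$ to $[\beta,A]$. The next transformation is used in \cite{Kr} for diagonal matrices.

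\begin{lemma}\label{move}
If $C$ lies in the $R$-span of a clique of $\J$, then $[\beta,A]\sim\mu_C[\beta,A]$, where
$$
\mu_C[\beta,A]=\bigl[\,\beta-2(A^\#,C),\ A+\bigl(\beta-(A^\#,C)\bigr)C\,\bigr].
$$
\end{lemma}

\begin{proof}
Put $B=A\times C$. We claim that $\psi(-B)\phi(C)[\beta,A]=\mu_C[\beta,A]$. It suffices to check this over a polynomial ring over $\Z$. The left side is
$$
[\,\beta-(A+\beta C,B)+2N(B),\ A+\beta C-B^\#\,].
$$
Here $(A,B)=2(A^\#,C)$ and $(C,B)=0$. By \eqref{id3} we have $B^\#=(A^\#,C)C$, and then $N(B)=0$ by \eqref{id1}.
\end{proof}

\subsection{Projective elements and the quadratic polynomial}\label{ss:proj}

\begin{defn}
{\rm An element $x\in\M(R)$ is \emph{projective} if $x\wedge x^\flat$ is unimodular in $\wedge^2\M(R)$. The \emph{polynomial} of $x$ is $f_x(t)=t^2-s(x)t+p(x)$. A class of monic quadratic polynomials is \emph{fundamental} if it contains no $t^2-\beta t-k$ with $\beta\in\mx$ and $k\in\mx^2$ for some maximal ideal $\mx$.}
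\end{defn}

\begin{lemma}\label{invariants}
Projectivity and the class of $f_x$ are invariant under $G(R)$. The element $[\beta,A]$ has polynomial $t^2-\beta t-N(A)$, and it is projective if and only if the pair $\beta,A^\#$ has no common zero.
\end{lemma}

\begin{proof}
Work with the universal pair $(g,x)$ over the coordinate ring of $G\times\M$. This ring is smooth over $\Z$, so it is torsion free and is reduced modulo $2$. The map $x\wedge x^\flat=\frac12\,x\wedge T(x)$ is therefore equivariant. The equality $q(gx)=q(x)$ gives $(s(gx)-s(x))^2\equiv0\pmod2$, so $s(gx)=s(x)-2c$ for some $c$. Now $f_{gx}(t)$ and $f_x(t+c)$ have the same linear coefficient and the same discriminant, so they are equal. Both identities specialize to $R$.

For $x=[\beta,A]$ we have $x^\flat=(0,\beta^2+N(A),\beta A,A^\#)$. Over a field, $x\wedge x^\flat$ vanishes exactly when $x^\flat$ does. Since $A^\#=0$ implies $N(A)=0$, this happens exactly when $\beta=0$ and $A^\#=0$.
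\end{proof}

Over $\Z$, projectivity is defined in \cite{Kr} through orbit representatives $\alpha\,[\beta,\diag(a_1,a_2,a_3)]$ with $\alpha>0$. The condition there is that $\alpha=1$ and that no prime divides $\beta$ and two of the $a_i$. By Lemma~\ref{invariants} the two definitions agree.

If $s^2-4p=s'^2-4p'$ in a domain of characteristic $\ne2$, then $c=(s-s')/2$ satisfies $c^2+s'c=p-p'$. So over an integrally closed domain of characteristic $\ne2$, as over a ring containing $1/2$, a class is determined by its discriminant. Over $\Z$ the classes correspond to the integers $n\equiv0,1\pmod4$, and the fundamental ones to the fundamental discriminants, including $1$.

\section{Reduction and the classification of projective orbits}

\subsection{Dimension and unimodular vectors}\label{ss:dim}

For a closed set $Y\subset X$ and $a\in R$ put $\partial_Ya=V(a)\cap\overline{Y\cap D(a)}$.

\begin{defn}[\cite{CLQ}]
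{\rm We write $\Hdim Y\le-1$ if $Y$ is empty. For $d\ge0$ we write $\Hdim Y\le d$ if $\Hdim\partial_Ya\le d-1$ for all $a\in R$. We put $\Hdim R=\Hdim X$.}
\end{defn}

We have $\partial_{Y\cup Z}a=\partial_Ya\cup\partial_Za$. By induction, a finite union of closed sets of dimension at most $d$ has dimension at most $d$. If $I$ is the radical ideal of all elements vanishing on $Y$, then $(a)+(I:a)$ vanishes on $\partial_Ya$ and lies in no minimal prime of $I$. By induction again, $\Hdim R$ is at most the Krull dimension. If $R$ is semilocal, then $X$ is discrete and $\Hdim R\le0$.

The following lemma is from \cite{CLQ}; we include its short proof.

\begin{lemma}\label{clq}
Let $\Hdim Y\le d$. Let $a_0,\dots,a_d,b\in R$ and $y,y_0,\dots,y_d\in R^l$. If $(a_0,\dots,a_d,b,y)$ has no zero on $Y$, then there are $t_i\in bR$ such that
$$
\Bigl(a_0+t_0b,\ \dots,\ a_d+t_db,\ y+\sum t_iy_i\Bigr)
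$$
has no zero on $Y$.
\end{lemma}

\begin{proof}
The case $d=-1$ is empty. By induction choose $t_1,\dots,t_d\in bR$ so that the displayed vector, with $t_0=0$, has no zero on $\partial_Ya_0$. Its zero set $Z\subset Y$ lies in $V(a_0)$, and hence misses $\overline{Y\cap D(a_0)}$. It also misses $V(b)$, where all the $t_i$ vanish. Choose $c$ equal to $1$ on $Z$ and to $0$ on $\overline{Y\cap D(a_0)}$, and put $t_0=cb$. A point of $Y$ where $t_0=0$ is not in $Z$. At a point of $Y$ where $t_0\ne0$ we have $a_0=0$, and so $a_0+t_0b\ne0$.
\end{proof}

For a set $\Lambda$ of weights, $x_\Lambda$ denotes the vector of coordinates of $x$ indexed by $\Lambda$.

\begin{lemma}\label{clique}
Let $x$ lie in $\M(R)$, $\J(R)$ or $H(R)$, acted on by $G$, $L$ or $L_1$ respectively. Let $\Lambda$ be a set of weights, and let $\lambda\notin\Lambda$ be a weight.
\begin{enumerate}
\item[\rm(i)] Suppose that $\Hdim Y\le d$ and that $\lambda$ forms a clique with $d+1$ members of $\Lambda$. If $x_{\Lambda\cup\{\lambda\}}$ has no zero on $Y$, then $(gx)_\Lambda$ has no zero on $Y$ for some elementary $g$.
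\item[\rm(ii)] If $\Lambda\cup\{\lambda\}$ is a clique and $x_\Lambda$ is unimodular, then any one prescribed coordinate of $x$ can be made equal to $1$ by an elementary transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the roots to have square length $2$. Weights then pair with roots to $0$ or $\pm1$.

(i) Let $\lambda_0,\dots,\lambda_d$ be the given members of $\Lambda$, and put $\gamma_i=\lambda_i-\lambda$. For $i\ne j$ we have $\langle\gamma_i,\gamma_j\rangle=1$ and $\langle\lambda_j,\gamma_i\rangle=0$. The first equality gives $X_{\gamma_i}X_{\gamma_j}=0$, so $g=1+\sum\pm t_iX_{\gamma_i}$ is elementary. The second shows that $\lambda_j-\gamma_i$ is not a weight. Thus, with suitable signs, $(gx)_{\lambda_j}=x_{\lambda_j}+t_jx_\lambda$. The other coordinates of $(gx)_\Lambda$ are affine functions of the $t_i$. Apply Lemma~\ref{clq}.

(ii) For $\lambda'\in\Lambda$, a root element for $\lambda-\lambda'$ adds a multiple of $x_{\lambda'}$ to $x_\lambda$ and leaves $x_\Lambda$ unchanged. So $x_\lambda$ can be given either of the values $\pm1$. Now use the Weyl group.
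\end{proof}

\subsection{The reduction lemmas}

Throughout this subsection we assume that $\Hdim R\le m$.

\begin{lemma}[\sc Reduction Lemma I]\label{red1}
If $x\in\M(R)$ is unimodular, then $x\sim[\beta,A]$ for some $\beta$ and $A$.
\end{lemma}

\begin{proof}
In Bourbaki's numbering the highest weight $\omega$ is $\omega_3$, $\omega_6$ or $\omega_7$. Let $\gamma_1,\dots,\gamma_m$ be the path of simple roots
$$
\alpha_3\quad(A_5),\qquad \alpha_6,\alpha_4\quad(D_6),\qquad \alpha_7,\alpha_6,\alpha_5,\alpha_4\quad(E_7).
$$
The weights $\omega-\gamma_1-\dots-\gamma_i$, for $0\le i\le m$, form a clique $K$ of size $m+1$. Only the last node of the path has neighbours outside it, and it has two. If $\rho$ is the reflection in one of these two roots, then $K\cup\rho K$ is a clique of size $m+2$. Every other simple reflection preserves $K$.

Start from $K$ and, for as long as possible, adjoin a weight that forms a clique with $m+1$ weights already present. Let $\Lambda$ be the final set. If $\pi$ is in the Weyl group and $\pi K\subset\Lambda$, then $\pi\rho K\subset\Lambda$ for every simple reflection $\rho$. So $\Lambda$ contains all weights. Removing the adjoined weights in reverse order by Lemma~\ref{clique}(i), we make $x_K$ unimodular. By Lemma~\ref{clique}(ii) we make $\alpha=1$. Finally we apply $\psi(-B)$.
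\end{proof}

\begin{lemma}\label{block}
Let $[\beta,A]$ be projective. Then $[\beta,A]\sim[\beta',A']$, where the $H$-component of $A'$ is unimodular. If $A\in e_1+H$, we can take $A'\in e_1+H$.
\end{lemma}

\begin{proof}
The pair $\beta,A$ has no common zero. By Lemma~\ref{clq} there is $C$ in the span of $U$ such that $A+\beta C$ is unimodular. Put $[\beta',A']=\mu_C[\beta,A]$. At a zero of $A'$, the value of $A$ would lie in the span of $U$. There we would have $A^\#=0$ and $A'=A+\beta C\ne0$. So $A'$ is unimodular.

By \eqref{gq} and the transitivity of the Weyl group, $e_1$ lies in a clique of size $m+2$. Lemma~\ref{clique}(i), applied to $L$, lets us discard the weight $e_1$, and then, by \eqref{gq}, the weights of $P$ one at a time. This proves the first assertion.

If $A=e_1+v$, then the pair $\beta,v$ has no common zero. Choose $C$ in the span of $U$ with $v+\beta C$ unimodular, and put $[\beta',e_1+v']=\mu_C[\beta,A]$. At a zero of $v'$, the value of $v$ would lie in the span of $U$. There we would have $(A^\#,C)=Q(v,C)=0$ and $v'=v+\beta C\ne0$.
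\end{proof}

We next make one half of $v=(u,w)$ unimodular. The group $L_1$ does this on closed sets of dimension less than $m$. The zeros of $u$ lie among those of $Q(v)$, and we deal with the remaining zeros by changing $Q(v)$.

\begin{lemma}[\sc Reduction Lemma II]\label{red2}
Let $[\beta,A]$ be projective. Then $[\beta,A]\sim[\beta',A']$, where the $H$-component $(u',w')$ of $A'$ has $u'$ unimodular. If $A\in e_1+H$, we can take $A'\in e_1+H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{block} we may assume that the $H$-component $v$ of $A$ is unimodular. Put $k=Q(v)=(A^\#,e_1)$. We write $u(\cdot)$ for the first half of a vector in $H$.

\medskip
{\bf Step 1.} \emph{Isolating the zeros.}
Consider the finitely many elements $\beta$, $Q(v,\varepsilon)$ and $(A^\#,\eta)$, where $\varepsilon$ and $\eta$ run over the bases of $H$ and $\J$. Let $\Delta$ be the union of their boundaries $\partial_X$. Then $\Hdim\Delta\le m-1$. The set $X\setminus\Delta$ is a finite disjoint union of open sets $X_i$, on each of which each of these elements vanishes either everywhere or nowhere.

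The weight of $w_j$ forms a clique with the $m$ weights of the $u_l$, $l\ne j$. By Lemma~\ref{clique}(i) there is an elementary $h\in L_1(R)$ such that $Z=V(u(hv))$ misses $\Delta$. The sets $Z_i=Z\cap X_i$ are closed in $X$, since they form a finite open partition of $Z$. We keep only the indices with $Z_i\ne\emptyset$. Since $Z\subset V(k)$, we have $k=0$ on these $X_i$. Choose $c_i\in R$ equal to $1$ on $Z_i$ and to $0$ outside $X_i$.

\medskip
{\bf Step 2.} \emph{A transformation for each $X_i$.}
Choose a basis vector $\varepsilon$ of $H$ such that $b=Q(v,\varepsilon)$ is nonzero on $X_i$, and put $r=(A^\#,\varepsilon)$. The transformation $\mu_{t\varepsilon}$ leaves $b$ unchanged and replaces $k$ by $k+bt(\beta-rt)$. We define a transformation $\rho_i$ in three cases, and record the new value $k'$ of $k$ on $X_i$.

(a) Suppose that $\beta\ne0$ on $X_i$. Take $\rho_i=\mu_{\beta c_i\varepsilon}$. Then $k'=b\beta^2c_i(1-rc_i)$.

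(b) Suppose that $\beta=0$ and $(A^\#,\zeta)\ne0$ on $X_i$, for some basis vector $\zeta$ of $P$. Let $\rho_i$ be the root element of $L$ with $\rho_i^{-1}e_1=e_1+c_i\zeta$. Then $k'=(A^\#,\rho_i^{-1}e_1)=c_i(A^\#,\zeta)$.

(c) Otherwise, at each point of $X_i$ we have $\beta=0$ and $A^\#\in H$, and $A^\#\ne0$ by projectivity. We claim that $r\ne0$ at such a point. By \eqref{id1} we have $N(A)A=Q(A^\#)e_1$, so $N(A)=0$ because $v\ne0$. For $C\in H$, identity \eqref{id2} now reads
$$
Q(A^\#,C)\,\bar v=(v,C)\,A^\#.
$$
Choosing $C$ with $(v,C)\ne0$ shows that $A^\#$ is a nonzero multiple of $\bar v$. So $r$ is a nonzero multiple of $(\bar v,\varepsilon)=b$, as claimed. Take $\rho_i=\mu_{c_i\varepsilon}$. Then $k'=-brc_i^2$.

\medskip
{\bf Step 3.} \emph{Patching.}
Apply all the $\rho_i$ to $[\beta,A]$, in any order. Let $v'$ be the resulting $H$-component, and put $k'=Q(v')$. The sets $D(c_i)$ are disjoint, and $\rho_i$ changes no value outside $D(c_i)$. So the formulas of Step~2 hold on $D(c_i)$.

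Let $Y_0$ be the common zero set of all the $c_i$. For each index in case (a) put $Y_i=V(1-rc_i)\subset D(c_i)$, with the $r$ belonging to that index. These closed sets are pairwise disjoint, and by Step~2 they cover $V(k')$.

On $Y_0$ we have $v'=v$, and $Y_0$ misses $Z$. So $u(h_0v')$ has no zero on $Y_0$, where $h_0=h$. On $Y_i$ the coordinate $Q(v',\varepsilon)=b$ has no zero. So $u(h_iv')$ has no zero on $Y_i$ for a suitable representative $h_i$ of the Weyl group of $L_1$.

Write each $h_i$, including $h_0$, as a product of root elements. Multiply all its parameters by an element of $R$ equal to $1$ on $Y_i$ and to $0$ on the other $Y_j$. The product $h'$ of the resulting elements agrees with $h_i$ on $Y_i$ for every $i$. Thus $u(h'v')$ has no zero on $V(k')$. It has no zero elsewhere, because $Q(h'v')=k'$. Applying $h'$ proves the first assertion.

If $A\in e_1+H$, then $A^\#$ has no $P$-component, so case (b) does not occur. All the other transformations used preserve $e_1+H$.
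\end{proof}

\begin{prop}\label{normal}
If $x$ is projective, then $x\sim[\beta,e_1+(u,w)]$ with $u$ unimodular. For each unit $\beta_0$, all projective elements with the class of $t^2-\beta_0t$ lie in one orbit.
\end{prop}

\begin{proof}
A projective element is unimodular. Lemmas~\ref{red1} and~\ref{red2} give $x\sim[\beta,A]$ with $A_U$ unimodular. Since $U\cup\{\zeta_0\}$ is a clique, Lemma~\ref{clique}(ii) makes the coefficient of $e_1$ equal to $1$. For a weight $\zeta$ of $P$, a root element for $\zeta-e_1$ then adds any chosen multiple of $\zeta$ to $A$, modulo $H$. So we can arrange that $A\in e_1+H$. A second application of Lemma~\ref{red2} proves the first assertion.

The weights of $w$ also form a clique. For $C=(0,c)\in H$, the transformation $\mu_C$ fixes $u$ and replaces the polynomial $f(t)$ by $f(t+u\cdot c)$. Since $u$ is unimodular, for the second assertion we may assume that $\beta=\beta_0$ and $u\cdot w=0$. Applying $\mu_C$ with $C=(0,-w/\beta_0)$, and then with $C=(-u/\beta_0,0)$, gives $[\beta_0,e_1]$.
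\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Suppose that $\Hdim R\le m$ and that $\SL_{m+1}(R)$ acts transitively on the unimodular vectors of $R^{m+1}$. The second condition is automatic if $\Hdim R<m$ or $m=1$. Then:
\begin{itemize}
\item The map $x\mapsto f_x$ induces a bijection from the $G(R)$-orbits of projective elements of $\M(R)$ to the classes of monic quadratic polynomials over $R$.
\item If a class is fundamental, then all the elements of $\M(R)$ with this class are projective, so they form one orbit.
\end{itemize}
\end{theorem}

\begin{proof}
Every unimodular vector of length $2$ is a column of a matrix in $\SL_2(R)$. If $\Hdim R<m$, Lemma~\ref{clq} makes $m$ of the entries of a unimodular vector in $R^{m+1}$ unimodular, and elementary operations then bring it to $(1,0,\dots,0)$. This proves the claim about the second condition.

Let $x$ be projective, and put it in the form given by Proposition~\ref{normal}. Using $\SL_{m+1}(R)\subset L_1(R)$ we make $u=(1,0,\dots,0)$. The root elements $w_j\mapsto w_j+tu_0$, $w_0\mapsto w_0-tu_j$ then clear $w_1,\dots,w_m$. So the orbit of $x$ contains an element
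$$
x(f)=[\beta,\diag(1,1,k)],\qquad f=t^2-\beta t-k.
$$
For every $f$ this element is projective and has polynomial $f$. Moreover,
$$
\mu_{ce_3}\,x(f)=[\beta-2c,\ \diag(1,1,k+\beta c-c^2)]=x\bigl(f(t+c)\bigr).
$$
Together with Lemma~\ref{invariants}, this proves the first assertion.

For the second, suppose that $x\wedge x^\flat$ vanishes at $\mx$. We show that the class of $f_x$ is not fundamental; this needs no hypothesis on $R$. We may replace $R$ by the zero-dimensional ring $R/\mx^2$. If $x$ vanishes at $\mx$, then $f_x=t^2$. Otherwise Lemma~\ref{red1} lets us assume that $x=[\beta,A]$, where $\beta$ and $A^\#$ vanish at $\mx$. Then $N(A)A=A^{\#\#}=0$. So $N(A)=0$ if $A$ is unimodular, and this is also true if $A$ vanishes at $\mx$. Hence $f_x=t^2-\beta t$ with $\beta\in\mx$.
\end{proof}

\section{The bounds are optimal}

In this section $2$ is invertible, so classes are the same as norms. The class of discriminant $n$ is fundamental if $n$ lies in no $\mx^2$. This holds in all the examples, so all elements of the norms considered are projective, by the last paragraph of the proof above.

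\subsection{Real spheres}

\begin{prop}\label{sphere}
Let $m=2$ or $4$, and let $R=\RR[y_0,\dots,y_m]/(\sum y_i^2-1)$. The elements of $\M(R)$ of norm $-4$ form infinitely many $G(R)$-orbits.
\end{prop}

\begin{proof}
For $k=\pm1$ let $\Omega_k\subset\M(\RR)$ be the set of elements $[0,e_1+v]$ with $Q(v)=k$. They have norm $4k$ and form one orbit of $\SL_{m+1}(\RR)$. The map $y\mapsto v=(y,ky)$ is a homotopy equivalence $\Sph^m\to\Omega_k$. For $j\ge1$ the vector
$$
u^{(j)}=\bigl(\operatorname{Re}(y_0+iy_1)^j,\ \operatorname{Im}(y_0+iy_1)^j,\ y_2,\dots,y_m\bigr)
$$
is unimodular, since its ideal contains $(y_0^2+y_1^2)^j$ and $y_2,\dots,y_m$. Choose $w^{(j)}$ with $u^{(j)}\cdot w^{(j)}=k$. We obtain $x_j\in\M(R)$ defining a map $\Sph^m\to\Omega_k$ of degree $j$. We shall separate the $x_j$, for $k=-1$, by characteristic classes.

\medskip
\emph{The case $m=4$.}
Along $\Omega_{-1}$ the Hessian of $q$ is a family of real quadratic forms of constant rank and signature. Let $\mathcal E$ be a maximal positive definite subbundle; it is unique up to isomorphism. If $x_j$ and $x_l$ are in one orbit, then $x_j^*\mathcal E\cong x_l^*\mathcal E$. It therefore suffices to show that $p_1(\mathcal E)\ne0$ on $\Sph^4$.

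The sphere is the orbit under $\SO(5)\subset\SL_5(\RR)$ of $[0,\diag(a_1,a_2,a_3)]$, where $(a_1,a_2,a_3)=(1,1,-1)$. So $\mathcal E$ is the homogeneous bundle given by a maximal positive definite $\SO(4)$-submodule of $\M(\RR)$ at this point. Let $\mathcal C_i\subset\J$ be the off-diagonal entry not in row or column $i$, and let $z_i,z_i'\in\mathcal C_i$ be the corresponding components of the increments of $A$ and $B$. The quadratic term of $q$ at the base point is
\begin{equation}\label{hess}
\sum_{i=1}^3\Bigl(-4a_i\,\mathbf n(z_i)+4\,\frac{a_1a_2a_3}{a_i}\,\mathbf n(z_i')\Bigr)
=-4\sum_{i=1}^3a_i\bigl(\mathbf n(z_i)+\mathbf n(z_i')\bigr),
\end{equation}
plus a form in the eight remaining coordinates.

The stabilizer $\SL_4\subset\SL_5$ fixes $e_1,e_2,e_3$, so it acts by automorphisms of $\J$. It acts in the same way on $A$ and $B$, preserves each $\mathcal C_i$, and fixes the eight remaining coordinates. The module $\mathcal C_1$ is the sum of $\RR^4$ and its dual. The module $\mathcal C_2\oplus\mathcal C_3=P$ is a half-spin module of $L_1$, so it restricts to the exterior algebra of $\RR^4$.

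Thus $\wedge^2\RR^4$ occurs exactly once in $\J$, and on it $\mathbf n$ is a nonzero multiple of the Pfaffian. The Pfaffian is definite, with opposite signs, on the two $\SO(4)$-summands $\wedge^2_\pm$. By \eqref{hess} the same summand is positive in $A$ and in $B$. Hence $\mathcal E$ is a sum of trivial bundles, copies of the stably trivial bundle $T\Sph^4$, and two copies of one of the bundles $\wedge^2_\pm T\Sph^4$. These last bundles have Pontryagin numbers $\pm4$, so $p_1(\mathcal E)=\pm8$.

\medskip
\emph{The case $m=2$.}
Write $L=\SL(W)$ and $\J=\wedge^2W$, with $\dim W=6$ and $N$ the Pfaffian. The vector representation of $G$ is $W\oplus W^*$, and
$$
\operatorname{Lie}G=\wedge^2(W\oplus W^*)=\wedge^2W\oplus\mathfrak{gl}(W)\oplus\wedge^2W^*.
$$
The functional $\Xi\mapsto\{\Xi x,x\}$ on $\operatorname{Lie}G$ is an alternating form $\omega_x$ on $W\oplus W^*$, which depends equivariantly on $x$. For $x=[0,A]$ it vanishes on $\mathfrak{gl}(W)$, because $\mathfrak{gl}(W)$ preserves the four summands of $\M$. On the tangent vectors to $\phi(tC)$ and $\psi(tC)$ it equals $-2(A^\#,C)$ and $-2(A,C)$.

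As a map $W\to W^*$, the element $A^\#$ is a constant multiple of $N(A)A^{-1}$. So over $\Omega_k$ there is an isomorphism of symplectic bundles
$$
(W\oplus W^*,\omega_x)\cong(W^*,cA)\perp(W^*,c'kA),
$$
with nonzero constants $c,c'$ independent of $k$. The bundle $(W^*,A)$ is the sum of a trivial plane and the tautological bundle on $\Omega_k=\SL_4(\RR)/\Sp_4(\RR)$. Its first Chern class is nonzero, because the boundary map $\pi_2(\Omega_k)\to\pi_1(\Sp_4(\RR))=\Z$ is injective.

Negating a symplectic form negates its first Chern class. Hence for one value of $k$ the bundle defined by $\omega_x$ has nonzero first Chern class, and for that value the $x_j$ lie in distinct orbits. This value is not $1$, by Proposition~\ref{normal}, since $t^2-1$ is a translate of $t^2-2t$. So it is $-1$.
\end{proof}

\subsection{A cycle class attached to an orbit}\label{ss:chow}

Fix a field $F$ of characteristic $\ne2$. By Grothendieck \cite{Gr}, the group $\bigoplus_{i>0}\CH^i(G_F)$ is finite. Let $\nu$ be its order.

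\begin{prop}\label{cycle}
Let $S$ be a smooth $F$-algebra that is a domain of dimension $m+1$, and let $\delta\in S$. To each projective $x\in\M(S)$ of norm $\delta^2$ one can attach $c(x)\in\CH_0(\Spec S)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The class $\nu\,c(x)$ depends only on the $G(S)$-orbit of $x$.
\item[\rm(ii)] If $x=[\beta,e_1+(u,w)]$ and $(\beta+\delta,u_0,\dots,u_m)$ is the ideal of a closed point $y$, then $c(x)=[y]$. If this ideal is $S$, then $c(x)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal F\subset\PP(\M_F)$ be the closed orbit, which is the orbit of the line through $(1,0,0,0)$. Following \cite{Po}, put
$$
\xi_x=\tfrac12\bigl(\delta x-T(x)\bigr).
$$
This depends equivariantly on $x$. For $x=[\beta,A]$ put $\theta=(\beta+\delta)/2$ and $\theta'=(\beta-\delta)/2$. Then $\theta\theta'=-N(A)$, and
$$
\xi_x=(\theta,\ -\theta'^2,\ -\theta'A,\ -A^\#).
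$$
This vector has no zero, by projectivity. Where $\theta\ne0$ it equals $\theta\,\psi(-A^\#/\theta)(1,0,0,0)$. The hypersurface $\theta\theta'=-N(A)$ is irreducible, so the vector always lies in the cone over $\mathcal F$. Lemma~\ref{red1}, applied over the residue fields of the reduced ring $S$, now shows that every projective $x$ defines a morphism $[\xi_x]:\Spec S\to\mathcal F$.

Consider the split quadric of dimension $2m+2$
$$
\mathcal Q=\bigl\{(a:0:-be_1:-\bar v)\ \big|\ v=(u,w)\in H,\ ab+Q(v)=0\bigr\}\subset\mathcal F.
$$
It is the intersection of $\mathcal F$ with the top weight space of the coroot belonging to the root subgroup $\phi(te_1)$. So it is stable under a Borel subgroup, and is a Schubert variety. Its Schubert classes are therefore part of the Schubert basis of $\CH_*(\mathcal F)$. By Poincar\'e duality the restriction $\CH^*(\mathcal F)\to\CH^*(\mathcal Q)$ is surjective. Choose $\sigma\in\CH^{m+1}(\mathcal F)$ restricting to the class of the linear space $\Pi=\{a=0,\ u=0\}\subset\mathcal Q$, and define
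$$
c(x)=[\xi_x]^*\sigma.
$$

(i) Since $\mathcal F$ is cellular, $\CH^*(G\times\mathcal F)=\CH^*(G)\otimes\CH^*(\mathcal F)$. The pullbacks of $\sigma$ by the action and by the projection agree on $\{1\}\times\mathcal F$. So their difference is killed by $\nu$. Pull this back along $(g,[\xi_x])$, for $g\in G(S)$.

(ii) Put $v=(u,w)$ and $k=Q(v)$, and consider
$$
\xi(\tau)=\bigl(\theta,\ -\tau\theta'^2,\ -\theta'(e_1+\tau v),\ -\tau ke_1-\bar v\bigr).
$$
This vector has no zero. Where $\theta\ne0$ it equals $\theta\,\psi(-(\tau ke_1+\bar v)/\theta)(1,0,0,0)$. As above, it defines a morphism $\Spec S[\tau]\to\mathcal F$. We have $\xi(1)=\xi_x$, while $\xi(0)$ maps into $\mathcal Q$. By homotopy invariance, $c(x)=[\xi(0)]^*[\Pi]$. The scheme-theoretic preimage of $\Pi$ has ideal $(\theta,u_0,\dots,u_m)$. It is either empty or the reduced point $y$, which has the expected codimension.
\end{proof}

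\begin{prop}\label{complex}
Let $R=\CC[t_0,\dots,t_m]$ and $n=1+\sum t_i^{2m+4}$. The elements of $\M(R)$ of norm $n$ form infinitely many $G(R)$-orbits.
\end{prop}

\begin{proof}
Let $S=R[\delta]/(\delta^2-n)$. Its spectrum is the complement of a divisor in a smooth double cover of $\PP^{m+1}$, branched in degree $2m+4$. This cover has trivial canonical bundle. By the theorem of Mumford and Roitman \cite[Theorem~10.17]{Vo}, the group $\CH_0$ of a smooth projective complex variety with a nonzero holomorphic top form is not supported on a divisor. Hence $\CH_0(\Spec S)\ne0$. This group is divisible, since every point lies on an affine curve, whose normalization has divisible Picard group.

Let $y$ be a closed point of $\Spec S$. Put $u_i=t_i-t_i(y)$ and $\beta=-\delta(y)$. Then $n-\beta^2=4u\cdot w$ for some $w\in R^{m+1}$. The element $[\beta,e_1+(u,w)]\in\M(R)$ has norm $n$ and cycle class $[y]$. If there were finitely many orbits, the classes $\nu[y]$ would take finitely many values. They generate $\nu\CH_0(\Spec S)=\CH_0(\Spec S)$, and a nonzero divisible group is not finitely generated.
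\end{proof}

\begin{prop}\label{finite}
For every odd prime $p$ there is a smooth $\FF_p$-algebra $R$, a domain of dimension $m+1$, over which the elements of norm $1$ form more than one orbit.
\end{prop}

\begin{proof}
Choose a prime $\ell\ge m+2$ that does not divide $\nu$. Choose $\eta_0,\dots,\eta_{m+1}\in\FF_{p^\ell}$ linearly independent over $\FF_p$. Let $\Spec R$ be the complement in $\PP^{m+1}$ of the hypersurface defined by the norm of $\sum\eta_it_i$. The $\eta_i$ remain independent over every finite extension of degree prime to $\ell$, and so does each conjugate family. So all closed points of the hypersurface have degree divisible by $\ell$. The degree therefore gives a homomorphism $\CH_0(\Spec R)\to\Z/\ell$, and $\nu[y]\ne0$ for a rational point $y$.

Let $\mx$ be the ideal of $y$, and let $u_0,\dots,u_m$ generate $\mx/\mx^2$. We use a standard device from the theory of complete intersections. The finitely generated ideal $\mx/(u)$ equals its square, so it is generated by an idempotent. Thus $\mx=(z,u)$, with $z(1-z)=u\cdot w$ for some $w$. The element $[2z-1,e_1+(u,w)]$ has norm $1$. For $S=R$ and $\delta=1$ its cycle class is $[y]$. The element $[1,e_1]$ also has norm $1$, and its cycle class is $0$. By Proposition~\ref{cycle}(i) they lie in different orbits.
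\end{proof}

\subsection{The optimal dimensions}

\begin{theorem}\label{thm:sharp}
For each group and each family of rings, Table~1 gives the largest $d$ such that the bijection of Theorem~\ref{thm:main} holds for all rings of Krull dimension at most $d$ in the family.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} applies to all rings of dimension less than $m$, and to those of dimension $1$ when $m=1$. This gives the first row.

For the other rows we need the case of dimension $m\ge2$. If $R$ is a finitely generated $\Z$-algebra of dimension $d\ge2$, the elementary subgroup of $\SL_{d+1}(R)$ is transitive on unimodular vectors, by a theorem of Vaserstein \cite[\S18]{VS}. If $R$ is a finitely generated algebra of dimension $d$ over an algebraically closed field, then stably free modules of rank $d$ are free, by Suslin \cite{Su}. So $\SL_{d+1}(R)$ is again transitive on unimodular vectors. In both cases Theorem~\ref{thm:main} applies with $d=m$.

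Propositions~\ref{finite} and~\ref{complex} show that the second and third rows cannot be improved. They also settle the first row for $m=1$. For $m=2$ and $m=4$ the first row is optimal by Proposition~\ref{sphere}.
\end{proof}

\end{document}
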